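\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1(\mathbb{F})}
\DeclareMathOperator{\nr}{N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Eigenvalue bounds on cosets of $\PGL_2(\F_q)$]{A short proof of the eigenvalue bounds for graphs on cosets of $\PGL_2(\F_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Meemark on the eigenvalues of the Cayley graphs of $\PGL_2(\F_q)$ modulo its unipotent subgroup and its two tori. The theorem includes the Ramanujan property of the Terras graphs. For both tori, a transform built from the quadratic character turns the adjacency operator into a convolution on an abelian group, and one application of Weil's estimate bounds the eigenvalues. The unipotent case is settled by squaring the adjacency operator. No representation theory of $\PGL_2(\F_q)$ is used.
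\end{abstract}
\maketitle

\section{Introduction}

An eigenvalue of a finite $k$-regular graph is nontrivial if it differs from $\pm k$, and the graph is Ramanujan if all its nontrivial eigenvalues lie in $[-2\sqrt{k-1},2\sqrt{k-1}]$. Among the best known examples over finite fields are the finite upper half plane graphs of Terras and her collaborators \cite{AC92}, \cite{Ta99}. The usual proof that they are Ramanujan has two parts. First the eigenvalues are written as character sums, one for each spherical representation of $\GL_2(\F_q)$; for the discrete series the formula is due to Soto-Andrade \cite{SA87}. Then the sums are estimated, which was done by Katz \cite{Ka93} and, in another way, by Li \cite{L96}. Complete orthogonal bases of eigenfunctions were constructed by Evans \cite{Ev94} from character sums and by Kuang from representations; the two constructions are described and compared in \cite{Ku94}.

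Li and Meemark \cite{LM05} treated the Terras graphs as one of three families. Let $G=\PGL_2(\F_q)$, fix a nonsquare $\delta\in\F_q$, and consider the subgroups
\[
U=\{\mat 1a01\},\qquad A=\{\mat a001\},\qquad K=\{\mat b{a\delta}ab\}
\]
of $G$, of orders $q$, $q-1$ and $q+1$. Let $H$ be one of them, and let $HsH=Hs^{-1}H$ be a double coset consisting of $|H|$ cosets of $H$. The undirected $|H|$-regular graph $X_{HsH}=\Cay(G/H,HsH/H)$ is called an $H$-graph. Our purpose is to give a simpler proof of their result.

\medskip
\noindent{\bf Main Theorem} (\cite{LM05}) (a) {\it Every nontrivial eigenvalue $\lambda$ of a $K$-graph satisfies $|\lambda|\le2\sqrt q$. In particular the $K$-graphs are Ramanujan.}

(b) {\it Every nontrivial eigenvalue of a $U$-graph is one of $\pm1$, $\pm\sqrt q$. In particular the $U$-graphs are Ramanujan.}

(c) {\it Every nontrivial eigenvalue $\lambda$ of an $A$-graph satisfies $|\lambda|\le2\sqrt q$.}
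\medskip

The proof in \cite{LM05} goes through the irreducible representations of $G$ and computes in their Kirillov models. We neither decompose the space of functions on $G/K$ or $G/A$ nor construct any eigenfunction on it. We view both sets as quadrics in a three-dimensional space, take an arbitrary eigenfunction $f$, and form
\[
\tilde f(e,w)=\sum_x f(x)\,\nu(\ip xe-w),
\]
where $e$ is a vector, $w$ is a scalar, and $\nu$ is the quadratic character. For suitable $e$, counting the points where a line meets a conic shows that this transform carries the adjacency operator to a convolution on an abelian group of order $q\pm1$. A second moment shows that some such $e$ detects $f$, unless $H=A$ and the eigenvalue is $0$ or $-2$. The eigenvalue is then a Fourier coefficient on that abelian group. Thus (a) and (c) have a common proof, in which the discrete series needs no separate treatment and no Gauss sum appears.

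The only theorem we quote is Weil's estimate for Dirichlet characters of $\F_q[Y]$, and it is applied once. The proof in \cite{LM05} also rests on the Riemann hypothesis for curves. Some such input is to be expected: by the eigenvalue formula in \cite[\S3]{LM05}, part (a) contains Hasse's bound for the elliptic curves $y^2=x(x^2+2cx+1)$.

Several ingredients are known. The quadric model is standard; see for instance \cite{BST04}. The character sums at which we arrive are the Legendre and Soto-Andrade sums (see \cite{Kab02}). Their estimate, Proposition \ref{sum}, is that of Katz and Li, and in deriving it from Weil's theorem we follow Li's method. The work closest in spirit is that of Evans, whose eigenfunctions are built from these sums. Our transform imitates the classical Abel transform and the Mehler--Dirichlet integral, with $\nu(a)$ in the role of $a^{-1/2}$. The counting behind Proposition \ref{conv} is a form of the transformations of quadratic character sums due to Jacobsthal and Williams; see \cite{Wi70}, \cite{Wi79}, \cite{Ni25}. What we add is the use of this transform to pass from an unknown eigenfunction directly to an abelian group. For (b) we argue from the structure of the graph, as was done for closely related graphs in \cite{G05} and \cite{DLM07}.

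Section 2 collects the facts on conics and quadrics that we need. Parts (a), (b) and (c) are proved in sections 3, 4 and 5. As in \cite{LM05}, $q$ is odd throughout.

\section{Conics and quadrics}

Write $\F=\F_q$, and extend the quadratic character $\nu$ by $\nu(0)=0$. The equation $j^2=a$ has $1+\nu(a)$ solutions in $\F$, the values of $\nu$ sum to zero, and
\begin{equation}\label{orth}
\sum_{w\in\F}\nu(a-w)\nu(b-w)=
\begin{cases}q-1&\text{if }a=b,\\-1&\text{if }a\ne b.\end{cases}
\end{equation}
Indeed, for $a\ne b$ the ratio $(a-w)/(b-w)$ takes every value except $1$ exactly once. The symmetric bilinear form attached to a quadratic form $Q$ is normalized by $\ip vv=Q(v)$.

\begin{lemma}\label{line}
Let $Q$ be a quadratic form on a plane over $\F$ with Gram determinant $-D\ne0$ modulo squares, and let $n\in\F^\times$. The conic $Q(v)=n$ has $q-\nu(D)$ points. For a vector $b\ne0$ and $k\in\F$, the number of these points on the line $\ip vb=k$ is
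\[
1+\nu(D)\,\nu(k^2-nQ(b))
\]
if $Q(b)\ne0$, and one less than this if $Q(b)=0$. The latter case occurs only when $D$ is a square.
\end{lemma}

\begin{proof}
If $Q(b)\ne0$, choose $b'\perp b$ with $Q(b')=-DQ(b)$. The line consists of the points $(kb+jb')/Q(b)$, $j\in\F$, and such a point is on the conic when $Dj^2=k^2-nQ(b)$. This gives the stated count. Summing it over $k$ gives $q-\nu(D)$, since
\[
\sum_k\nu(k^2-a)=\sum_w(1+\nu(w))\nu(w-a)=-1\qquad(a\ne0).
\]
If $Q(b)=0$, choose $b'$ with $Q(b')=0$ and $\ip b{b'}=1$. Then $D$ is a square, the line consists of the points $jb+kb'$, and the equation $2jk=n$ has $\nu(k^2)$ solutions $j$.
\end{proof}

For $\rho\in\F^\times$ let $R_\rho=\F[Y]/(Y^2-\rho)$, and let $\theta$ be the class of $Y$. For $z=a+b\theta$ put
\[
\bar z=a-b\theta,\qquad \re z=a,\qquad \nr z=z\bar z=a^2-\rho b^2.
\]
The norm is a quadratic form with bilinear form $\re(z_1\bar z_2)$ and with $D=\rho$. So the conic $C_\rho=\{z:\nr z=1\}$ is an abelian group of order $q-\nu(\rho)$. We shall need one character sum on this group. It is estimated by the following consequence of the Riemann hypothesis for curves \cite{We48}; for this formulation see \cite[Theorem 2.1]{Wa97}, or \cite[Lemma 4.1]{LW18} with $k=1$.

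\begin{thm}[Weil]\label{weil}
Let $M\in\F[Y]$ have degree $n\ge2$. Let $\Phi$ be a nontrivial character of $(\F[Y]/M)^\times$ which is trivial on $\F^\times$, extended by zero to the nonunits. Then
\[
\Big|1+\sum_{a\in\F}\Phi(Y+a)\Big|\le(n-2)\sqrt q.
\]
\end{thm}

\begin{prop}\label{sum}
For every $c\in\F$ with $c\ne\pm1$ and every character $\chi$ of $C_\rho$,
\[
\Big|\sum_{z\in C_\rho}\chi(z)\,\nu(\re z-c)\Big|\le2\sqrt q.
\]
\end{prop}

\begin{proof}
The elements $z_a=(a+\theta)/(a-\theta)$ with $a\in\F$, $a^2\ne\rho$, are distinct and lie in $C_\rho\smallsetminus\{1\}$. By counting, they exhaust this set. We have
\[
\re z_a-c=\frac{a^2+\rho}{a^2-\rho}-c=(1-c)\,\frac{a^2-\rho'}{a^2-\rho},
\qquad \rho'=\frac{c+1}{c-1}\,\rho\notin\{0,\rho\}.
\]
Take $M=(Y^2-\rho)(Y^2-\rho')$, so that $\F[Y]/M=R_\rho\times R_{\rho'}$, and define
\[
\Phi(z,z')=\chi(z/\bar z)\,\nu(\nr z)\,\nu(\nr z')
\]
on the units. This character is trivial on $\F^\times$. It is nontrivial because $\nr z'$ takes nonsquare values, by Lemma \ref{line}. The sum to be estimated equals $\nu(1-c)\big(1+\sum_a\Phi(Y+a)\big)$, the first term coming from $z=1$. Now apply Theorem \ref{weil} with $n=4$.
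\end{proof}

We next realize $G/K$ and $G/A$ as quadrics. Let $V$ be the space of $2\times2$ matrices over $\F$ of trace zero, with
\[
Q(x)=-\det x,\qquad \ip xy=\tfrac12\tr(xy).
\]
Its Gram determinant is $-1$ modulo squares, and $xy+yx=2\ip xy I$. The group $G$ acts on $V$ by conjugation and preserves $Q$. Put
\[
d=\delta,\quad x_0=\mat0\delta10\quad\text{if }H=K;\qquad
d=1,\quad x_0=\mat100{-1}\quad\text{if }H=A.
\]
All points of the quadric $S_d=\{x\in V:Q(x)=d\}$ have the separable characteristic polynomial $Y^2-d$, so $G$ is transitive on $S_d$. The matrices commuting with $x_0$ are the $aI+bx_0$, so the stabilizer of $x_0$ is $H$. Thus $G/H=S_d$, and $X_{HsH}$ is the $G$-invariant graph on $S_d$ in which the neighbors of $x_0$ form the $H$-orbit of $sx_0s^{-1}$.

Given $x\in S_d$, the points of $S_d$ are the vectors
\begin{equation}\label{polar}
y=cx+v\qquad\text{with }c\in\F,\quad v\in x^\perp,\quad Q(v)=d(1-c^2).
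\end{equation}
Here $\ip xy=cd$, and Lemma \ref{line} applies to the plane $x^\perp$ with $D=d$. A nonzero $v\in x_0^\perp$ anticommutes with the invertible matrix $x_0$, so it commutes with $aI+bx_0$ only if $b=0$. Hence $H$ acts freely on $x_0^\perp\smallsetminus\{0\}$. For $x=x_0$ and a fixed $c\ne\pm1$ there are $q-\nu(d)=|H|$ points \eqref{polar}, and they therefore form a single $H$-orbit. This proves the following description.

\begin{prop}\label{model}
Let $H=K$ or $A$, and define $c$ by $\ip{x_0}{sx_0s^{-1}}=cd$. If $c\ne\pm1$, then $X_{HsH}$ is the graph $X(d,c)$ on $S_d$ in which $x\sim y$ if and only if $\ip xy=cd$.
\end{prop}

\section{The $K$-graphs}

Fix $c\ne\pm1$. Until the last paragraph of this section we allow both $d=\delta$ and $d=1$, since the same computations will serve for the $A$-graphs. The main step replaces a sum over the neighbors of a vertex of $X(d,c)$ by a sum over the group $C_\rho$.

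\begin{prop}\label{conv}
Let $e\in V$ be such that $m=dQ(e)$ is a nonsquare. Let $\rho\in\F^\times$, and let $t\in R_\rho$ have norm $m$. Then for every $x\in S_d$,
\[
\sum_{y\sim x}\nu(\ip ye-\re t)
=\nu(2d\rho)\sum_{z\in C_\rho}\nu(\re z-c)\,\nu(\ip xe-\re(zt)).
\]
\end{prop}

\begin{proof}
Put $u=\ip xe$, $w=\re t$, and
\[
\alpha=c^2-1,\qquad \beta=u^2-m,\qquad \gamma=cu-w.
\]
Note that $\alpha\beta\ne0$. We show that both sides equal $\nu(d)J$, where
\[
J=\sum_{k\in\F}\nu(k^2-\alpha\beta)\,\nu(k+\gamma).
\]

By \eqref{polar}, the neighbors of $x$ are the points $y=cx+v$ with $v\in x^\perp$ and $Q(v)=-d\alpha$. For these, $\ip ye-w=\ip vb+\gamma$, where $b=e-(u/d)x$ lies in $x^\perp$ and $Q(b)=-\beta/d\ne0$. By Lemma \ref{line}, $\ip vb$ takes the value $k$ exactly $1+\nu(d)\nu(k^2-\alpha\beta)$ times. So the left side is $\nu(d)J$.

Denote the sum over $z$ on the right by $\Sigma$. For $r\in\F^\times$ let $n_r$ be the number of $z\in C_\rho$ such that
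\[
u-\re(zt)=r(c-\re z),\quad\text{that is,}\quad \re(z(t-r))=u-rc.
\]
Then $\Sigma=\sum_{r\ne0}\nu(-r)n_r$. Indeed, a point $z$ whose term in $\Sigma$ is nonzero is counted for exactly one $r$, and its term is $\nu(-r)$; any other point is counted for no $r$ or for all $r$, and contributes zero. Since $m$ is a nonsquare, $t\notin\F$, so $t-r\ne0$. Also $\nr(t-r)=r^2-2wr+m$. Lemma \ref{line}, applied to the vector $\bar t-r$, gives
\[
n_r=1+\nu(\rho)\,\nu\big((u-rc)^2-\nr(t-r)\big)=1+\nu(\rho)\,\nu(\alpha r^2-2\gamma r+\beta),
\]
except that $1$ must be subtracted at the roots of $r^2-2wr+m$. If there are such roots, there are two and their product is the nonsquare $m$, so the two corrections cancel in $\Sigma$. Therefore
\[
\Sigma=\nu(\rho)\sum_{r\ne0}\nu(2\gamma-\alpha r-\beta/r).
\]
Finally, $\alpha r+\beta/r=-2k$ has $1+\nu(k^2-\alpha\beta)$ solutions $r\in\F^\times$. Hence $\Sigma=\nu(2\rho)J$, as required.
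\end{proof}

Now let $f$ be a real eigenfunction of $X(d,c)$ with eigenvalue $\lambda$ and with $\sum_xf(x)=0$. Define
\[
\tilde f(e,w)=\sum_{x\in S_d}f(x)\,\nu(\ip xe-w)\qquad(e\in V,\ w\in\F).
\]
To use Proposition \ref{conv} we need a nonzero value $\tilde f(e,w)$ with $dQ(e)$ a nonsquare. We find one by computing a second moment. For $v\in V$,
\begin{equation}\label{perp}
\sum_{e\perp v}\nu(Q(e))=
\begin{cases}q(q-1)&\text{if }Q(v)=0,\\0&\text{if }Q(v)\ne0.\end{cases}
\end{equation}
If $Q(v)\ne0$, this holds because $Q$ takes all nonzero values equally often on $v^\perp$, by Lemma \ref{line}. Otherwise write $e=\mat{e_1}{e_2}{e_3}{-e_1}$, so that $Q(e)=e_1^2+e_2e_3$. A nonzero $v$ with $Q(v)=0$ is conjugate to $\mat0100$, whose orthogonal plane is $e_3=0$, and the sum over that plane is $q(q-1)$. For $v=0$ the additional terms, those with $e_3\ne0$, cancel on summing over $e_2$.

By \eqref{orth} and $\sum_xf(x)=0$, we have
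\[
\sum_w\tilde f(e,w)^2=q\sum_{\substack{x,y\in S_d\\ x-y\,\perp\,e}}f(x)f(y).
\]
Multiply by $\nu(Q(e))$ and sum over $e$. As $Q(x-y)=2d-2\ip xy$, formula \eqref{perp} yields
\begin{equation}\label{moment}
\sum_{e,w}\nu(Q(e))\,\tilde f(e,w)^2=q^2(q-1)B(f),
\end{equation}
where
\[
B(f)=\sum_{\substack{x,y\in S_d\\ \ip xy=d}}f(x)f(y).
\]

Suppose that $\nu(d)B(f)<0$. By \eqref{moment} there are $e$ and $w$ such that $m=dQ(e)$ is a nonsquare and $\tilde f(e,w)\ne0$. Put $\rho=w^2-m\ne0$ and $t=w+\theta\in R_\rho$, so that $\nr t=m$. The function
\[
h(z)=\tilde f(e,\re(zt))\qquad(z\in C_\rho)
\]
does not vanish at $z=1$. For $z_0\in C_\rho$, apply Proposition \ref{conv} with $z_0t$ in place of $t$, multiply by $f(x)$, and sum over $x$. Since $\sum_{x\sim y}f(x)=\lambda f(y)$, the result is
\[
\lambda h(z_0)=\nu(2d\rho)\sum_{z\in C_\rho}\nu(\re z-c)\,h(zz_0).
\]
Choose a character $\chi$ of $C_\rho$ not orthogonal to $h$. Multiplying by $\overline{\chi(z_0)}$ and summing over $z_0$, we get
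\[
\lambda=\nu(2d\rho)\sum_{z\in C_\rho}\chi(z)\,\nu(\re z-c).
\]
Together with Proposition \ref{sum}, this gives the following criterion.

\begin{prop}\label{crit}
Let $d\in\{1,\delta\}$ and $c\ne\pm1$. If $f$ is a real eigenfunction of $X(d,c)$ with $\sum_xf(x)=0$ and $\nu(d)B(f)<0$, then its eigenvalue satisfies $|\lambda|\le2\sqrt q$.
\end{prop}

Take $H=K$ and $d=\delta$. By the last assertion of Lemma \ref{line}, $Q$ vanishes on $x^\perp$ only at $0$. So $c=\pm1$ in \eqref{polar} forces $y=cx$. This has two consequences. First, a double coset with $c=\pm1$ is a single coset, so every $K$-graph is some $X(\delta,c)$ with $c\ne\pm1$. Second, $B(f)=\sum_xf(x)^2>0$ for every real $f\ne0$. A nontrivial eigenvalue has a real eigenfunction orthogonal to the constants, and Proposition \ref{crit} applies to it. Part (a) follows.

\begin{thm}
Every nontrivial eigenvalue $\lambda$ of a $K$-graph satisfies $|\lambda|\le2\sqrt q$. Being $(q+1)$-regular, the $K$-graphs are Ramanujan.
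\end{thm}

\section{The $U$-graphs}

The upper triangular matrices normalize $U$. So by the Bruhat decomposition, a double coset consisting of $q$ cosets is $UsU$ with $s=\mat0t{-1}0$ for some $t\in\F^\times$. Write $[v,v']$ for the determinant with columns $v,v'$. Choose a nonzero vector on each line of $\F^2$, and identify $\PP$ with the set of chosen vectors. After scaling, an element $g\in G$ has first column $p\in\PP$, and $gU$ is determined by $p$ and $a=\det g$. In this way $G/U=\PP\times\F^\times$.

Let $g$ have columns $p,v$. The matrix $g\mat1j01s$ has first column $-(v+jp)$ and determinant $ta$. As $j$ runs over $\F$, this column runs over all $v'$ with $[v',p]=a$, that is, over the vectors $(a/[p',p])\,p'$ with $p'\in\PP$, $p'\ne p$. Rescaling, we find that the neighbors of $(p,a)$ are
\[
(p',\,t[p,p']^2/a),\qquad p'\ne p.
\]

The space of functions on $G/U$ is the direct sum, over the characters $\mu$ of $\F^\times$, of the spaces $L_\mu$ of functions $\varphi\otimes\mu:(p,a)\mapsto\varphi(p)\mu(a)$. The adjacency operator $T$ acts by
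\[
T(\varphi\otimes\mu)=\mu(t)\,(P_\mu\varphi)\otimes\mu^{-1},
\]
where the matrix $P_\mu$ has entries $\mu^2([p,p'])$ off the diagonal and zeros on it.

If $\mu^2=1$, then $P_\mu$ is the adjacency matrix of the complete graph on $q+1$ vertices. So on $L_\mu$ the operator $T$ has the eigenvalue $\mu(t)q$ once and the eigenvalue $-\mu(t)$ with multiplicity $q$.

If $\mu^2\ne1$, the $(p,p'')$ entry of $P_{\mu^{-1}}P_\mu$ is
\[
\sum_{p'\ne p,p''}\mu^2\big([p',p'']/[p,p']\big).
\]
This is $q$ when $p=p''$. It is $0$ otherwise, because the ratio then runs once over $\F^\times$. Hence $T$ interchanges $L_\mu$ and $L_{\mu^{-1}}$, and $T^2=q$ on their sum. On that sum $T$ has trace zero, so each of $\pm\sqrt q$ occurs $q+1$ times. There are $(q-3)/2$ such pairs $\{\mu,\mu^{-1}\}$. We have obtained part (b), together with the multiplicities found in \cite{LM05}.

\begin{thm}
For $s=\mat0t{-1}0$, the spectrum of $X_{UsU}$ consists of $q$ and $\nu(t)q$ once each, $-1$ and $-\nu(t)$ taken $q$ times each, and $\sqrt q$ and $-\sqrt q$ taken $(q+1)(q-3)/2$ times each. Being $q$-regular, the $U$-graphs are Ramanujan.
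\end{thm}

\section{The $A$-graphs}

Here $d=1$. A point $x\in S_1$ is the same as an ordered pair $(x^+,x^-)$ of distinct points of $\PP$, namely its eigenlines for the eigenvalues $1$ and $-1$. For $x=x_0$ these are the coordinate axes, and the points \eqref{polar} are
\begin{equation}\label{coord}
y=\mat cab{-c},\qquad ab=1-c^2.
\end{equation}
An axis is an eigenline of $y$ exactly when $ab=0$. By $G$-invariance it follows that, for all $x,y\in S_1$,
\begin{equation}\label{share}
\begin{aligned}
\ip xy=1&\iff y^+=x^+\ \text{ or }\ y^-=x^-,\\
\ip xy=-1&\iff y^+=x^-\ \text{ or }\ y^-=x^+.
\end{aligned}
\end{equation}

We first dispose of the double cosets with $c=\pm1$. The points $\pm x_0$ are fixed by $A$. Once they are removed, each of the four conditions on the right of \eqref{share} defines one $A$-orbit of size $q-1$. The last two relations are transposes of each other, so they are not symmetric. Each of the first two defines a disjoint union of complete graphs on $q$ vertices, whose only nontrivial eigenvalue is $-1$.

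Every other $A$-graph is some $X(1,c)$ with $c\ne\pm1$. Let $\lambda$ be a nontrivial eigenvalue, let $f$ be a real eigenfunction for it, so that $\sum_xf(x)=0$, and put
\[
f^\pm(p)=\sum_{x:\,x^\pm=p}f(x)\qquad(p\in\PP).
\]
The group $A$ acts simply transitively both on the neighbors \eqref{coord} of $x_0$ and on the lines other than the axes. Hence, as $y$ runs over the neighbors of any $x$, each of $y^+$ and $y^-$ runs once over $\PP\smallsetminus\{x^+,x^-\}$. Consequently
\[
\lambda f^+(p)=\lambda f^-(p)=\sum_{x:\,x^+\ne p,\ x^-\ne p}f(x)=-f^+(p)-f^-(p).
\]
If $\lambda$ is $0$ or $-2$, the desired bound holds. Otherwise these equations force $f^+=f^-=0$. Then \eqref{share} gives
\[
B(f)=\sum_pf^+(p)^2+\sum_pf^-(p)^2-\sum_xf(x)^2=-\sum_xf(x)^2<0,
\]
and Proposition \ref{crit} applies. This establishes part (c) and completes the proof of the Main Theorem.

\begin{thm}
Every nontrivial eigenvalue $\lambda$ of an $A$-graph satisfies $|\lambda|\le2\sqrt q$.
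\end{thm}

\begin{thebibliography}{99}

\bibitem{AC92} J. Angel, N. Celniker, S. Poulos, A. Terras, C. Trimble and E. Velasquez, Special functions on finite upper half planes, Contemp. Math. 138 (1992) 1--26.

\bibitem{BST04} E. Bannai, O. Shimabukuro and H. Tanaka, Finite analogues of non-Euclidean spaces and Ramanujan graphs, European J. Combin. 25 (2004) 243--259.

\bibitem{DLM07} M. DeDeo, D. Lanphier and M. Minei, The spectrum of Platonic graphs over finite fields, Discrete Math. 307 (2007) 1074--1081.

\bibitem{Ev94} R. Evans, Character sums as orthogonal eigenfunctions of adjacency operators for Cayley graphs, Contemp. Math. 168 (1994) 33--50.

\bibitem{G05} P. E. Gunnells, Some elementary Ramanujan graphs, Geom. Dedicata 112 (2005) 51--63.

\bibitem{Kab02} A. C. Kable, Legendre sums, Soto-Andrade sums and Kloosterman sums, Pacific J. Math. 206 (2002) 139--157.

\bibitem{Ka93} N. M. Katz, Estimates for Soto-Andrade sums, J. Reine Angew. Math. 438 (1993) 143--161.

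\bibitem{Ku94} J. Kuang, Eigenfunctions on the finite Poincar\'e plane, arXiv:math/9411217, 1994.

\bibitem{LW18} J. Li and D. Wan, Distance distribution to received words in Reed-Solomon codes, arXiv:1806.00152, 2018.

\bibitem{L96} W.-C. W. Li, A survey of Ramanujan graphs, Arithmetic, Geometry and Coding Theory (Luminy, 1993), 127--143, de Gruyter, Berlin, 1996.

\bibitem{LM05} W.-C. W. Li and Y. Meemark, Ramanujan graphs on cosets of $\PGL_2(\F_q)$, arXiv:math/0502250, 2005.

\bibitem{Ni25} B. Nica, On quadratic character sums over quartics, arXiv:2507.09991, 2025.

\bibitem{SA87} J. Soto-Andrade, Geometrical Gel'fand models, tensor quotients, and Weil representations, Proc. Sympos. Pure Math. 47, Part 2 (1987) 305--316.

\bibitem{Ta99} A. Terras, Fourier Analysis on Finite Groups and Applications, London Math. Soc. Student Texts 43, Cambridge Univ. Press, Cambridge, 1999.

\bibitem{Wa97} D. Wan, Generators and irreducible polynomials over finite fields, Math. Comp. 66 (1997) 1195--1212.

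\bibitem{We48} A. Weil, On some exponential sums, Proc. Nat. Acad. Sci. U.S.A. 34 (1948) 204--207.

\bibitem{Wi70} K. S. Williams, Finite transformation formulae involving the Legendre symbol, Pacific J. Math. 34 (1970) 559--568.

\bibitem{Wi79} \bysame, Evaluation of character sums connected with elliptic curves, Proc. Amer. Math. Soc. 73 (1979) 291--299.

\end{thebibliography}
\end{document}
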